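\documentstyle[preprint,aps,eqsecnum,tighten]{revtex}
\begin{document}
\draft
\title{Separable Wave Equations for the Weakly Charged,\\
Rotating Dilatonic Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coupled gravitational, electromagnetic and dilatonic
perturbations of the rotating Einstein-Maxwell-dilaton black hole through
second order in its charge, for any dilaton coupling and any subextremal
spin. The field that a wave of one kind induces in the other two is found
in closed form. All three kinds of wave then obey one separable master
equation, in which the coupling enters through a single coefficient.
This gives explicit formulas for the quasinormal frequency shifts and for
the splitting of the two electromagnetic parities. We also express the
probability for converting a dilaton wave into light in terms of the
reflection amplitudes of the Kerr black hole.
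\end{abstract}

\section{Introduction}
\label{intro}

A scalar coupled to the Maxwell field appears in the low energy limit of
string theory and in Kaluza-Klein reductions. The simplest such theory is
\begin{equation}
S={1\over16\pi}\int d^4x\,\sqrt{-g}\,
\left[R-{1\over2}(\nabla\phi)^2-e^{-a\phi}F^2\right].
\label{action}
\end{equation}
Near a charged black hole, waves of the three fields turn into one another.

Casadio, Harms, Leblanc and Cox \cite{chlc2} organized this problem for a
rotating hole by expanding in the wave amplitude and in the charge $Q$.
We follow them in calling order $(1,n)$ the terms linear in the wave and
proportional to $Q^n$. At order $(1,1)$ they derived the equations for the
Maxwell field generated by a dilaton wave, and solved them asymptotically
near the horizon and near infinity. At order $(1,2)$ the fields remained
coupled, and later work \cite{ch} neglected gravitational and dilatonic
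waves there.

Since then the static problem has been treated at finite charge
\cite{static}. Brito and Pacilio \cite{bp} included rotation to first
order and found numerically that the dilaton splits the two
electromagnetic parities. Rapid rotation is understood at two values of
the coupling. For $a=0$ the order $Q^2$ frequency shifts were computed in
Ref.~\cite{mark}, and Hintz has separated the Kerr-Newman equations
exactly \cite{hintz}. For $a^2=3$ the hole is a boosted Kerr string
\cite{fzb}, whose perturbations have been separated by Dias and Santos
\cite{ds}. To our knowledge no separation is known for other couplings,
where even the rotating background is not available in closed form.

In this paper we treat orders $(1,1)$ and $(1,2)$ for every $a$, with no
expansion in the spin and with all three fields retained. We obtain all
six induced fields in closed form, including the exact solution of the
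order $(1,1)$ problem of Ref.~\cite{chlc2}. Our main result is that the
waves which reduce to Kerr waves of spin $s=0,1,2$ at $Q=0$ satisfy,
through order $Q^2$, the separable equation
\begin{equation}
{\cal O}_s\psi_s=c_s\,{Q^2\over M^2}\,{\cal U}_s\,\psi_s\ ,\qquad
{\cal U}_s\equiv\omega^2\rho^2-is\omega\,(r+i\alpha\cos\theta-M)\ ,
\label{master}
\end{equation}
with
\begin{equation}
c_0=1+2a^2\ ,\qquad
c_1={5\over3}-a^2\left(1-\eta\,{\lambda\over{\cal C}}\right),\qquad
c_2={1\over3}\ .
\label{cs}
\end{equation}
Here ${\cal O}_s$ is the Teukolsky operator \cite{teuk} of a Kerr metric
specified below, with mass $M$ and angular momentum $\alpha M$. The sign
$\eta=\pm1$ labels the parity of the Maxwell wave, $\lambda$ is its
separation constant, and
${\cal C}^2=\lambda^2-4\alpha\omega(\alpha\omega+m)$. The cases $a=0$ and
$a^2=3$ are implicit in Refs.~\cite{hintz,ds}, but our derivation does not
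use those separations. As in Ref.~\cite{chlc2}, all statements concern the
coefficients of the expansion in $Q$.

Section~\ref{back} writes the background in terms of the Killing vector
and the principal tensor of the Kerr metric. In Section~\ref{waves} we
find the induced fields and derive Eq.~(\ref{master}) for each kind of
wave. Section~\ref{qnm} gives the quasinormal frequencies and
Section~\ref{det} the radiation produced by an incident dilaton wave.
Section~\ref{close} discusses the scope of the results. One tensor
calculation is left to the Appendix.

\section{The stationary background}
\label{back}

\subsection{Kerr geometry in Newman-Penrose form}

Let $g$ be the Kerr metric with $|\alpha|<M$ and signature $(-+++)$. Put
\begin{equation}
x=\alpha\sin\theta\ ,\quad y=\alpha\cos\theta\ ,\quad
z=r+iy\ ,\quad \zeta=r-iy\ ,\quad \rho^2=z\zeta\ ,\quad
\Delta=r^2-2Mr+\alpha^2\ .
\end{equation}
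Waves are proportional to $e^{i\omega t+im\varphi}$ with $\omega\neq0$.
We use the operators \cite{chan}
\begin{eqnarray}
{\cal D}_n,\,{\cal D}_n^\dagger&=&\partial_r\pm i{K\over\Delta}
+n{\Delta'\over\Delta}\ ,\qquad K=(r^2+\alpha^2)\omega+\alpha m\ ,
\nonumber\\
{\cal L}_n,\,{\cal L}_n^\dagger&=&\partial_\theta\pm\tilde Q+n\cot\theta\ ,
\qquad \tilde Q=\omega x+m\csc\theta\ ,
\end{eqnarray}
and the relations $K-x\tilde Q=\omega\rho^2$ and
$\Delta-x^2=\rho^2-M(z+\zeta)$. In the Kinnersley tetrad $(l,n,m,m^*)$,
the vectors $l$ and ${\bf m}\equiv\sqrt2\,z\,m$ commute, and act on waves
as ${\cal D}_0$ and ${\cal L}_0^\dagger$. The Teukolsky operator is
\begin{eqnarray}
{\cal O}_s&=&{\cal D}_0\Delta{\cal D}_s^\dagger
+{\cal L}_{1-s}^\dagger{\cal L}_s-2i(2s-1)\omega z
\nonumber\\
&=&\Delta\partial_r^2+(s+1)\Delta'\partial_r+{K^2+isK\Delta'\over\Delta}
+\partial_\theta^2+\cot\theta\,\partial_\theta
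-(\tilde Q+s\cot\theta)^2-4is\omega z+s\ ,
\label{Os}
\end{eqnarray}
so that ${\cal O}_0=\rho^2\nabla^2$.

A two-form splits into chiral parts, $f=f^++f^-$. The part $f^+$ carries
\begin{equation}
\phi_0=f(l,m)\ ,\qquad
\phi_1={1\over2}[f(l,n)+f(m^*,m)]\ ,\qquad
\phi_2=f(m^*,n)\ .
\end{equation}
We also use $\Theta=\sqrt2\zeta^2\phi_1$ and $\Phi_2=2\zeta^2\phi_2$. The
corresponding scalars of $f^-$ carry a tilde. Their equations follow from
$m\leftrightarrow m^*$, $z\leftrightarrow\zeta$ and
${\cal L}\leftrightarrow{\cal L}^\dagger$.

For two-forms we write $F\cdot G=F_{\mu\nu}G^{\mu\nu}$ and
$(\nabla\cdot G)_\nu=\nabla^\mu G_{\mu\nu}$. We define
\begin{equation}
{\cal M}A=\nabla\cdot dA\ ,\qquad
T[F,G]_{\mu\nu}=F_{(\mu}{}^\sigma G_{\nu)\sigma}
-{1\over4}g_{\mu\nu}F\cdot G\ ,\qquad
\tau\circ G=\tau^\circ G+G\tau^\circ\ ,
\end{equation}
where $\tau^\circ$ is the trace-free part of a symmetric tensor and the
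last products are matrix products. A change $\tau$ of the metric changes
the density $\sqrt{-g}\,G^{\mu\nu}$ by $-\sqrt{-g}\,(\tau\circ G)^{\mu\nu}$.
Two-forms of opposite chirality commute, and two of equal chirality
anticommute to a multiple of the identity. Hence
\begin{equation}
T[F^\pm,G^\mp]=-F^\pm G^\mp\ ,\qquad
T[F^\pm,G^\mp]\circ f^\pm={1\over2}(F^\pm\cdot f^\pm)\,G^\mp\ ,
\label{alg}
\end{equation}
while $T$ vanishes on forms of equal chirality.

\subsection{The principal tensor}

Let $\xi=\partial_t$ and $H_{\mu\nu}=2\nabla_\mu\xi_\nu$. The principal
tensor \cite{fkk} is
\begin{equation}
k=r\,(dt-\alpha\sin^2\theta\,d\varphi)\wedge dr
-y\sin\theta\,d\theta\wedge[\alpha\,dt-(r^2+\alpha^2)\,d\varphi]\ ,
\end{equation}
and it obeys
\begin{equation}
\nabla_\sigma k_{\mu\nu}=g_{\sigma\mu}\xi_\nu-g_{\sigma\nu}\xi_\mu\ .
\label{cky}
\end{equation}
Both forms are aligned with the tetrad, with $\phi_1[k]=-\zeta/2$ and
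$\phi_1[H]=-M/\zeta^2$. Therefore $k\cdot f^+=2\zeta\phi_1$ and
$H\cdot f^+=4M\phi_1/\zeta^2$. With $w^+=M/\zeta$, $w^-=M/z$ and
$u=w^++w^-=1+\xi^2$, one has
\begin{equation}
H^\pm_{\mu\nu}\xi^\nu=\nabla_\mu w^\pm\ ,\qquad
H^\pm\cdot k^\pm=-2w^\pm\ ,\qquad
\nabla^2u={1\over2}H^2\ ,\qquad \nabla\cdot H=0\ .
\label{ids}
\end{equation}

The tensor $B_{\mu\nu}=H_\mu{}^\sigma k_{\sigma\nu}$ is symmetric, with
trace $2u$ and divergence $-\nabla_\nu u$. For $X_\mu=k_{\mu\nu}\xi^\nu$
and $X^\pm_\mu=k^\pm_{\mu\nu}\xi^\nu$, Eq.~(\ref{cky}) gives
\begin{equation}
\nabla_\mu X_\nu=\xi^2g_{\mu\nu}-\xi_\mu\xi_\nu-{1\over2}B_{\mu\nu}\ ,\qquad
(L_{X^\pm}g)^\circ=T[k^\pm,H^\mp]-(\xi\xi)^\circ\ .
\label{dX}
\end{equation}
The second relation uses $\xi^\nu\nabla_\sigma{}^*k_{\mu\nu}=0$.

\subsection{The weakly charged solution}

Through order $Q^2$ the metric and the Maxwell field are those of the
Kerr-Newman hole, and $\phi=-aQ^2r/(M\rho^2)$ \cite{chlc1,chlc2}. We set
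$q=Q/2M$ and relate the physical mass and Boyer-Lindquist coordinates to
those of $g$ by
\begin{equation}
M_{\rm ph}=(1+2q^2)M\ ,\qquad t_{\rm ph}=(1+2q^2)t\ ,\qquad
r_{\rm ph}=r+2Mq^2\ ,
\label{phys}
\end{equation}
with $\alpha$ unchanged. To order $q^2$ the Kerr-Newman function $\Delta$
then equals the Kerr one, while
\begin{equation}
\rho^2\to(1+2q^2u)\rho^2\ ,\qquad K\to K-2q^2\omega\Delta\ ,\qquad
\tilde Q\to\tilde Q-2q^2\omega x\ .
\label{shift}
\end{equation}
The inverse metric is the quadratic form
$(\Delta p_r^2+p_\theta^2-K^2/\Delta+\tilde Q^2)/\rho^2$, so it becomes
$(1-2q^2u)g^{-1}+4q^2\xi\xi$. The background is thus
\begin{equation}
g_Q\simeq g+q^2(2u\,g-4\,\xi\xi)\ ,\qquad F\simeq-qH\ ,\qquad
\phi\simeq-2aq^2u\ .
\label{bg}
\end{equation}
Throughout, $\simeq$ means equality up to terms of order $q^3$.

The Dudley-Finley operator \cite{df} is Eq.~(\ref{Os}) evaluated with the
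Kerr-Newman $\Delta$ and the physical variables. Equations~(\ref{phys})
and (\ref{shift}) give
\begin{equation}
{\cal O}_s^{\rm DF}\simeq{\cal O}_s-4q^2\,{\cal U}_s\ .
\label{DF}
\end{equation}
The Dudley-Finley equation is therefore Eq.~(\ref{master}) with $c_s=1$.

\section{Reduction of the wave equations}
\label{waves}

The field equations of the action (\ref{action}) are
\begin{equation}
R_{\mu\nu}={1\over2}\nabla_\mu\phi\nabla_\nu\phi+2e^{-a\phi}T[F,F]_{\mu\nu}\ ,
\quad \nabla\cdot(e^{-a\phi}F)=0\ ,\quad
\nabla^2\phi=-a\,e^{-a\phi}F^2\ .
\end{equation}
Denote the perturbations of $g_Q$, $F$ and $\phi$ by $h$, $f=dA$ and
$\chi$, and the linearized Ricci operator of Kerr by $\delta R$.
Linearizing about Eq.~(\ref{bg}) gives
\begin{eqnarray}
\delta R[h]_{\mu\nu}+4q\,T[H,f]_{\mu\nu}+q^2{\cal E}[h]_{\mu\nu}&\simeq&
-2aq^2\left(\nabla_{(\mu}u\nabla_{\nu)}\chi+\chi T[H,H]_{\mu\nu}\right),
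\label{E}\\
{\cal M}A+q\nabla\cdot(h\circ H+a\chi H)&\simeq&
-q^2\nabla\cdot\left(4\,\xi\xi\circ f+2a^2uf\right),
\label{M}\\
(1-2q^2u)(\nabla^2+4q^2\partial_t^2)\chi-2aq\,H\cdot f&\simeq&
a^2q^2H^2\chi+aq^2{\cal F}[h]\ .
\label{D}
\end{eqnarray}
The linear operators ${\cal E}$ and ${\cal F}$ do not depend on $a$, and
we will not need their explicit form.

At each order in $q$ these are Kerr wave equations with known sources.
The general solution is therefore a superposition of three families,
labelled by the field that survives at $q=0$. A homogeneous solution added
at higher order is simply another member of one of the families. In any
term already multiplied by $q^2$ we may use the Kerr equation for the
leading field.

We write $Y\sim Y'$ when $Y-Y'$ is ${\cal O}_s$ applied to a differential
expression in the leading field. In a source of order $q^2$, such a
difference is removed by redefining the unknown. Redefinitions of this
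kind are a standard tool for deformed wave equations \cite{redef}.

\subsection{Gravitational waves}

\subsubsection{Induced fields}

Let $h$ be a vacuum perturbation of Kerr. Since $\Psi_2\neq0$, two null
rotations set $\Psi_1=\Psi_3=0$ to first order in $h$. Define
$w=(-M^2\Psi_2)^{1/3}$ on the perturbed space-time; it equals $w^+$ when
$h=0$. In the standard Newman-Penrose notation, four of the Bianchi
identities become
\begin{equation}
\hat Dw=\tilde\rho\,w\ ,\qquad \hat\delta w=\tau w\ ,\qquad
\hat\delta^*w=-\pi w\ ,\qquad \hat\Delta w=-\mu w\ .
\label{bianchi}
\end{equation}
The omitted terms are products of $\Psi_0$ or $\Psi_4$ with one of the
spin coefficients $\kappa,\sigma,\lambda,\nu$, and so are quadratic in $h$.
Equations~(\ref{bianchi}) are precisely the Maxwell equations for the field
\begin{equation}
\phi_0=\phi_2=0\ ,\qquad \phi_1=q\,w^2/M\ .
\label{coul}
\end{equation}
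The part of this field linear in $h$ is the induced Maxwell wave at order
$(1,1)$.

Now insert Eq.~(\ref{bianchi}) into the wave operator and use the Ricci
identities for $\hat\Delta\tilde\rho-\hat\delta^*\tau$ and
$\hat D\mu-\hat\delta\pi$. All spin coefficients cancel except in the
quadratic combination $\sigma\lambda-\kappa\nu$, which leaves
$\nabla^2w=2\Psi_2w=-2w^4/M^2$. The field (\ref{coul}) has
$F^2=-4q^2(w^4+w^{*4})/M^2$. Hence $\phi=-2aq^2(w+w^*)$ solves the dilaton
equation on the perturbed space-time, and the induced dilaton wave at
order $(1,2)$ is
\begin{equation}
\chi={2\over3}\,aq^2\left(\zeta^2\,\delta\Psi_2+z^2\,\delta\Psi_2^*\right).
\label{hchi}
\end{equation}
Both properties of $w$ used here are known in other forms for linearized
vacuum gravity \cite{aa}.

\subsubsection{$(1,2)$ order}

Since $f=O(q)$ and $\chi=O(q^2)$, the dilaton drops out of Eqs.~(\ref{E})
and (\ref{M}). We may therefore use the Kerr-Newman equations in the frame
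$\phi_0=\phi_2=0$ (Ref.~\cite{chan}, Ch.~11, Eqs.~(139)--(141)). They are
written in the physical variables, a distinction that matters only in
terms of order $Q^0$. Set
\begin{equation}
p_r=\zeta^6\Delta{\cal D}_2^\dagger{\Psi_0\over\zeta^3}\ ,\qquad
p_\theta=\zeta^6{\cal L}_2{\Psi_0\over\zeta^3}\ ,\qquad
M_\pm=3\left(M-{Q^2\over z}\right)\pm{Q^2\zeta\over z^2}\ .
\end{equation}
With $\Upsilon=\sqrt2\zeta^4\Psi_1$, $\hat\kappa=\zeta\kappa/\sqrt2$ and
$\hat\sigma=z\zeta\sigma$, the equations read
\begin{equation}
p_\theta-{\cal D}_0\Upsilon=-2M_+\hat\kappa\ ,\qquad
p_r+{\cal L}_{-1}^\dagger\Upsilon=2M_-\hat\sigma\ ,\qquad
{\cal D}_0\hat\sigma-{\cal L}_{-1}^\dagger\hat\kappa=z\zeta\Psi_0\ .
\end{equation}
By Eq.~(\ref{coul}) this frame has $\Upsilon=O(Q^2)$. When $\hat\kappa$
and $\hat\sigma$ are eliminated, $\Upsilon$ survives only through
$M_\pm-3M=O(Q^2)$, so it can be dropped:
\begin{equation}
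{\cal D}_0(p_r/M_-)+{\cal L}_{-1}^\dagger(p_\theta/M_+)\simeq2z\zeta\Psi_0\ .
\end{equation}
Direct expansion gives
${\cal D}_0p_r+{\cal L}_{-1}^\dagger p_\theta
=\zeta^3{\cal O}_2^{\rm DF}\Psi_0+6(Mz-Q^2)\zeta\Psi_0$.
Expanding $1/M_\pm$, we obtain
\begin{eqnarray}
{\cal O}_2^{\rm DF}\Psi_0&\simeq&-{Q^2\over3M}\,Y\ ,
\label{g1}\\
\zeta^3Y&=&{\zeta\over z^2}({\cal D}_0p_r-{\cal L}_{-1}^\dagger p_\theta)
-{2\over z^2}(p_r-ixp_\theta)-{2\zeta\over z^3}(p_r+ixp_\theta)\ .
\end{eqnarray}

To simplify $Y$, let ${\sf a}=\Delta{\cal D}_2^\dagger$,
${\sf b}=ix{\cal L}_2$ and $Z_\pm=({\sf a}\pm{\sf b})\Psi_0$. Write
${\cal O}_2={\cal R}_2+{\cal A}_2$ with
${\cal R}_2={\cal D}_0{\sf a}-6i\omega r$, and put
$N=\zeta-M-i(K+x\tilde Q)$. Using ${\cal A}_2\Psi_0=-{\cal R}_2\Psi_0$,
\begin{equation}
Y={2\zeta\over z^2}{\cal R}_2\Psi_0-{2Z_-\over z^2}-{2\zeta Z_+\over z^3}
+{6\over z^2}\left(i\omega\zeta^2+N+{\Delta-x^2\over z}\right)\Psi_0\ .
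\label{Y}
\end{equation}
The following operator identities follow from the definitions:
\begin{eqnarray}
{}[{\cal R}_2,{\sf a}]&=&\Delta'({\cal R}_2+6i\omega r)
+4(1-i\omega r){\sf a}+6i\omega\Delta\ ,\nonumber\\
{}[{\cal A}_2,{\sf b}]&=&2iy({\cal A}_2-6\omega y)
-4(1-\omega y){\sf b}+6i\omega x^2\ ,\nonumber\\
{\sf a}^2&=&\Delta({\cal R}_2+6i\omega r)+2(\Delta'-iK){\sf a}\ ,\nonumber\\
{\sf b}^2&=&-x^2({\cal A}_2-6\omega y)+2i(x\tilde Q+2y){\sf b}\ ,\nonumber\\
{}[{\cal O}_2,z^{-1}]&=&-2z^{-2}({\sf a}-{\sf b}-N)+2z^{-3}(\Delta-x^2)\ .
\end{eqnarray}
On solutions of ${\cal O}_2\Psi_0=0$ one then has
\begin{eqnarray}
{\cal O}_2{Z_+\over z}&=&{2M\zeta\over z^2}{\cal R}_2\Psi_0
+{4MZ_-\over z^2}-\left(2i\omega+{2M\zeta\over z^3}\right)Z_+
+6i\omega\left(z-M+{M\zeta^2\over z^2}\right)\Psi_0\ ,\nonumber\\
{\cal O}_2{\Psi_0\over z}&=&-{2Z_-\over z^2}
+{2\over z^2}\left(N+{\Delta-x^2\over z}\right)\Psi_0\ ,\nonumber\\
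{\cal O}_2(\zeta\Psi_0)&=&2Z_++2(i\omega\rho^2-z+M)\Psi_0\ .
\end{eqnarray}
Comparison with Eq.~(\ref{Y}) shows that
\begin{equation}
MY={\cal O}_2\Xi+2\,{\cal U}_2\Psi_0\ ,\qquad
\Xi\equiv{Z_++3M\Psi_0\over z}+i\omega\zeta\Psi_0\ .
\end{equation}
By Eqs.~(\ref{DF}) and (\ref{g1}), the variable
$\psi_2=\Psi_0+Q^2\Xi/3M^2$ obeys Eq.~(\ref{master}) with $c_2=1-2/3=1/3$.

\subsection{Dilaton waves}

\subsubsection{$(1,1)$ order}

Let $\nabla^2\chi=0$. Equation~(\ref{M}) becomes
${\cal M}A=-aq\nabla\cdot(\chi H)$, which is the problem posed in
Ref.~\cite{chlc2}. For any scalar $\chi$ on Kerr, the Killing equation and
Eq.~(\ref{cky}) give
\begin{eqnarray}
{\cal M}(\chi\xi)_\nu&=&\nabla^\mu\chi\,H_{\mu\nu}
-\nabla_\nu\partial_t\chi+\xi_\nu\nabla^2\chi\ ,
\label{m1}\\
{\cal M}(k\nabla\chi)_\nu&=&-\nabla_\nu\partial_t\chi
+(k_{\nu\mu}\nabla^\mu-2\xi_\nu)\nabla^2\chi\ ,
\label{m2}
\end{eqnarray}
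where $(k\nabla\chi)_\nu=k_{\nu\mu}\nabla^\mu\chi$. For Eq.~(\ref{m2}) one
uses $\nabla^2k=H$ and $\nabla^\nu(k\nabla\chi)_\nu=3\partial_t\chi$.
Subtracting the two equations gives the exact solution
\begin{equation}
A=-aq\,{\cal S}\chi\ ,\qquad {\cal S}\chi\equiv\chi\xi-k\nabla\chi\ .
\label{chiA}
\end{equation}
The vector $k\nabla\chi$ has been used before to build Lorenz gauge metric
perturbations \cite{dkw}.

The components of ${\cal S}\chi$ along $l$ and $2\rho^2n/\Delta$ are
$-{\cal D}_0(r\chi)$ and $-{\cal D}_0^\dagger(r\chi)$. Those along
${\bf m}$ and ${\bf m}^*$ are $i{\cal L}_0^\dagger(y\chi)$ and
$-i{\cal L}_0(y\chi)$. The radiative scalars are therefore
\begin{equation}
\phi_0=-{aq\over\sqrt2\,z}\,{\cal D}_0{\cal L}_0^\dagger(z\chi)\ ,\qquad
\Phi_2={aq\,\Delta\over\sqrt2\,z}\,{\cal D}_0^\dagger{\cal L}_0(z\chi)\ .
\label{exact}
\end{equation}

\subsubsection{$(1,2)$ order}

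The induced metric perturbation is
\begin{equation}
h=aq^2\left(u\chi\,g-\chi B-2\,{\cal K}{\cal S}\chi\right),\qquad
({\cal K}A)_{\mu\nu}\equiv T[k,dA]_{\mu\nu}+\xi_{(\mu}A_{\nu)}\ .
\label{chih}
\end{equation}
The Appendix verifies that it solves Eq.~(\ref{E}). It is of too high an
order to enter Eq.~(\ref{D}), which becomes
\begin{equation}
(\nabla^2+4q^2\partial_t^2)\chi\simeq
a^2q^2\left(H^2\chi-2H\cdot d{\cal S}\chi\right).
\label{d1}
\end{equation}

Write $\chi_\mu$, $\chi_{\mu\nu}$ and $u_\mu$ for covariant derivatives,
and put ${\sf n}=u^\mu\chi_\mu$ and ${\sf p}=B^{\mu\nu}\chi_{\mu\nu}$. Then
\begin{equation}
(d{\cal S}\chi)_{\mu\nu}=4\chi_{[\mu}\xi_{\nu]}+\chi H_{\mu\nu}
+2k_{[\mu}{}^\sigma\chi_{\nu]\sigma}\ ,\qquad
H\cdot d{\cal S}\chi=4{\sf n}+H^2\chi-2{\sf p}\ .
\label{dS}
\end{equation}
By Eq.~(\ref{dX}), $X$ is a gradient with divergence $2u-3$, so
$\nabla^2X_\mu=2u_\mu$. Also
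$\xi^\mu\xi^\nu\chi_{\mu\nu}=\partial_t^2\chi+{\sf n}/2$. It follows that
\begin{equation}
\nabla^2(X^\mu\chi_\mu)={\sf n}-{\sf p}-2\partial_t^2\chi\ ,\qquad
\nabla^2(u\chi)=2{\sf n}+{1\over2}H^2\chi\ .
\end{equation}
The bracket in Eq.~(\ref{d1}) is therefore
$-8\partial_t^2\chi-\nabla^2(4X^\mu\chi_\mu+2u\chi)$, and
\begin{equation}
\psi_0=\chi+a^2q^2(4X^\mu\chi_\mu+2u\chi)
\end{equation}
obeys $\nabla^2\psi_0\simeq4(1+2a^2)q^2\omega^2\psi_0$. This is
Eq.~(\ref{master}) with $c_0=1+2a^2$.

\subsection{Maxwell waves}

\subsubsection{$(1,1)$ order}

Let $f=dA$ solve the vacuum Maxwell equations and put
$E_\nu=\xi^\mu f_{\mu\nu}$. Then $dE=i\omega f$ and
$\nabla^\nu E_\nu=-H\cdot f/2$. From Eq.~(\ref{cky}) and $df=0$ one finds
$\nabla\cdot(kf)=2E-d(k\cdot f)/2$ and $\nabla\cdot(fk)=E$, so
\begin{equation}
V\equiv E-{1\over2}d(k\cdot f)=\nabla\cdot(kf-fk)\ .
\label{V}
\end{equation}
This is a known Lorenz gauge potential for $i\omega f$ \cite{wk}. Its
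vanishing divergence is the Fackerell-Ipser equation \cite{fi},
$\nabla^2(k\cdot f)=-H\cdot f$. The Appendix shows that
$\delta R[{\cal K}A]=-{3\over2}T[H,f]$. Equations~(\ref{D}) and (\ref{E})
are thus solved by
\begin{equation}
\chi=-2aq\,k\cdot f\ ,\qquad h={8\over3}\,q\,{\cal K}A\ .
\label{Achi}
\end{equation}
A first-order operator of a similar type occurs in the hidden symmetry of
Kerr-Newman perturbations \cite{hidden}.

\subsubsection{$(1,2)$ order: covariant form}

Inserting Eq.~(\ref{Achi}) into Eq.~(\ref{M}) gives a closed equation for
the Maxwell field,
\begin{equation}
{\cal M}A\simeq q^2\,\nabla\cdot\left\{-4G-{8\over3}\,{\cal K}A\circ H
+2a^2[(k\cdot f)H-uf]\right\},
\label{a1}
\end{equation}
where $G\equiv\xi\xi\circ f=\xi\wedge E-\xi^2f/2$. We reduce the last two
terms in turn.

For the dilaton term, apply Eq.~(\ref{m1}) to the scalar $k\cdot f$, for
which $\nabla^2(k\cdot f)=2\nabla^\nu E_\nu$, and use
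\begin{equation}
\nabla\cdot(\xi\wedge E)=i\omega E-\xi\,\nabla^\nu E_\nu\ .
\label{xiE}
\end{equation}
The result is
\begin{equation}
\nabla\cdot[(k\cdot f)H-uf]=2\nabla\cdot G-2i\omega V
+{\cal M}[(k\cdot f)\xi]\ .
\label{a2}
\end{equation}

For the gravitational term, let $G'=w^+f^-+w^-f^+$. By Eqs.~(\ref{alg})
and (\ref{ids}),
\begin{equation}
T[k,f]\circ H=T[k^-,H^+]\circ f^++T[k^+,H^-]\circ f^--G'\ .
\end{equation}
Covariance of the Maxwell equations gives
$\nabla\cdot(L_Zg\circ f^\pm)={\cal M}(i_Zf^\pm)$ for any vector $Z$.
Choosing $Z=X^\mp$ and using Eq.~(\ref{dX}),
\begin{equation}
\nabla\cdot(T[k,f]\circ H)=\nabla\cdot(G-G')
+{\cal M}(i_{X^-}f^++i_{X^+}f^-)\ .
\label{a3}
\end{equation}
It remains to treat $\tau_{\mu\nu}=\xi_{(\mu}A_{\nu)}$. Take a test
potential $A'$ of compact support, with $f'=dA'$. Equations~(\ref{alg})
and (\ref{ids}) and two integrations by parts give
\begin{eqnarray}
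\int A'\cdot\nabla\cdot(\tau\circ H)&=&-\int\tau^{\mu\nu}T[f',H]_{\mu\nu}
=\sum_\pm\int A_\nu\,(f'^\mp)^{\nu\sigma}\,\nabla_\sigma w^\pm
\nonumber\\
&=&{1\over2}\int\left(f'\cdot G'+uA\cdot{\cal M}A'\right).
\end{eqnarray}
Since $A'$ is arbitrary,
\begin{equation}
\nabla\cdot(\tau\circ H)=-\nabla\cdot G'+{1\over2}{\cal M}(uA)\ .
\label{a4}
\end{equation}

We absorb the terms of the form ${\cal M}(\cdots)$ in Eqs.~(\ref{a2}),
(\ref{a3}) and (\ref{a4}) into a new potential $\hat A=A+O(q^2)$. Then
\begin{equation}
{\cal M}\hat A\simeq q^2\left[\left(4a^2-{20\over3}\right)\nabla\cdot G
+{16\over3}\nabla\cdot G'-4i\omega a^2V\right].
\label{a5}
\end{equation}

\subsubsection{$(1,2)$ order: Newman-Penrose form}

For any two-form $f^+$, three components of $J=\nabla\cdot f^+$ are
\cite{chan}
\begin{eqnarray}
{\cal D}_0\Theta-\zeta^2{\cal L}_1(\phi_0/\zeta)&=&\sqrt2\zeta^2J(l)\ ,
\nonumber\\
{\cal L}_0^\dagger\Theta+\zeta^2\Delta{\cal D}_1^\dagger(\phi_0/\zeta)
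&=&\sqrt2\zeta^2J({\bf m})\ ,\nonumber\\
\zeta^2{\cal D}_0(\Phi_2/\zeta)-{\cal L}_0\Theta&=&\sqrt2\zeta^2J({\bf m}^*)\ .
\label{np}
\end{eqnarray}
Eliminating $\Theta$ from the first two gives
${\cal O}_1\phi_0={\cal T}J$, where
\begin{equation}
{\cal T}J={\sqrt2\over\zeta}\,d(\zeta^2J)(l,{\bf m})
=\sqrt2\left[\zeta\,dJ(l,{\bf m})+2J({\bf m})-2ixJ(l)\right].
\end{equation}
It follows that ${\cal O}_1\hat\phi_0={1\over2}{\cal T}{\cal M}\hat A$.
It also follows that ${\cal T}\nabla\cdot G^+\sim0$ for every two-form
$G^+$ of positive chirality built from $f$. We now apply ${\cal T}$ to the
three terms of Eq.~(\ref{a5}).

{\em The term $G$.} The part of $G$ built from $f^-$ has positive
chirality, as does $\xi^2f^+$. Only Eq.~(\ref{xiE}) with $E^+=i_\xi f^+$
therefore contributes. We have
\begin{equation}
E^+(l)=-\phi_1-{ix\phi_0\over\sqrt2\zeta}\ ,\qquad
E^+({\bf m})={\Delta\phi_0\over\sqrt2\zeta}-ix\phi_1\ ,\qquad
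\nabla^\nu E^+_\nu=-{\sqrt2M\Theta\over\zeta^4}\ ,
\end{equation}
together with $\xi(l)=-1$ and $\xi({\bf m})=-ix$. Hence
\begin{eqnarray}
{\cal T}(i\omega E^+)&=&\left[-2\omega^2\rho^2
+2i\omega\left(z-M-{Mz\over\zeta}\right)\right]\phi_0\ ,\nonumber\\
{\cal T}(-\xi\nabla^\nu E^+_\nu)&=&{2M\over\zeta^3}
({\cal L}_0^\dagger-ix{\cal D}_0)\Theta
=-{2M\over\zeta}(\Delta{\cal D}_1^\dagger+ix{\cal L}_1){\phi_0\over\zeta}
=M({\cal O}_1+2i\omega z){\phi_0\over\zeta}\ .
\end{eqnarray}
The last two steps use Eq.~(\ref{np}) with $J=0$ and the equation obtained
from it by eliminating $\Theta$. The terms in $z/\zeta$ cancel in the sum,
and
\begin{equation}
{\cal T}\nabla\cdot G\sim-2\,{\cal U}_1\phi_0\ .
\label{t1}
\end{equation}

{\em The term $G'$.} Only $J=\nabla\cdot(w^+f^-)$ can contribute, and
$\zeta^2J=-M\,i_{\nabla\zeta}f^-$. Thus ${\cal T}J$ is proportional to
\begin{eqnarray}
&&{\cal D}_0\left({\tilde\Phi_2\over z}-{ix\tilde\Theta\over z^2}\right)
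-{\cal L}_0^\dagger\left({\tilde\Theta\over z^2}-{ix\tilde\phi_0\over z}\right)
\nonumber\\
&&\qquad=\left[{\cal D}_0{\tilde\Phi_2\over z}
-{{\cal L}_0^\dagger\tilde\Theta\over z^2}\right]
-ix\left[{{\cal D}_0\tilde\Theta\over z^2}
-{\cal L}_1^\dagger{\tilde\phi_0\over z}\right].
\end{eqnarray}
Both brackets vanish by the vacuum equations for $f^-$, so
${\cal T}\nabla\cdot G'\sim0$.

{\em The term $V$.} The commutator in Eq.~(\ref{V}) preserves chirality,
so only the part $V^-$ built from $f^-$ contributes. The two-form
$kf^--f^-k$ has scalars $(z\tilde\phi_0,\,0,\,-z\tilde\phi_2)$.
Equations~(\ref{np}) for negative chirality then give
$\sqrt2V^-(l)=-{\cal L}_1^\dagger\tilde\phi_0$ and
$\sqrt2V^-({\bf m})=-{\cal D}_0\tilde\Phi_2$. Since $dV^-=i\omega f^-$
vanishes on $(l,{\bf m})$,
\begin{equation}
{\cal T}V\sim-2\left({\cal D}_0\tilde\Phi_2
-ix{\cal L}_1^\dagger\tilde\phi_0\right).
\label{t3}
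\end{equation}

\subsubsection{$(1,2)$ order: separation}

Equation~(\ref{t3}) couples the two chiralities, and we diagonalize it
with the equatorial reflection. The Kerr modes of definite parity are
\cite{chan}
\begin{equation}
\Delta\phi_0=P_+S_+\ ,\quad \Phi_2=P_-S_-\ ,\quad
\Delta\tilde\phi_0=\eta P_+S_-\ ,\quad \tilde\Phi_2=\eta P_-S_+\ ,
\label{modes}
\end{equation}
with $\eta=\pm1$. Here ${\cal R}P_+={\cal A}S_+=0$, where
\begin{equation}
{\cal R}=\Delta{\cal D}_0{\cal D}_0^\dagger-2i\omega r-\lambda\ ,\qquad
{\cal A}={\cal L}_0^\dagger{\cal L}_1+2\omega y+\lambda\ ,\qquad
{\cal R}+{\cal A}=\Delta{\cal O}_1\Delta^{-1}\ .
\end{equation}
The other two functions are fixed by the Teukolsky-Starobinsky relations
${\cal C}P_-=\Delta{\cal D}_0^\dagger{\cal D}_0^\dagger P_+$ and
${\cal C}S_-={\cal L}_0{\cal L}_1S_+$. We assume ${\cal C}\neq0$. On the
branch with ${\cal C}=\lambda$ at $\alpha=0$, the sign $\eta=+1$ is axial
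and $\eta=-1$ is polar.

Write $P=P_+$. The radial equation gives
${\cal C}P_-=(\lambda+2i\omega r)P-2iK{\cal D}_0^\dagger P$, and hence
\begin{equation}
i\,{\cal C}\Delta{\cal D}_0P_-=i\Delta(\lambda-2i\omega r)P'
+[(\lambda-2i\omega r)K-2\omega\Delta]P\ .
\label{r1}
\end{equation}
Now ${\cal R}=\Delta\partial_r^2+W/\Delta$ with
$W=K^2+iK\Delta'-(4i\omega r+\lambda)\Delta$. For any function $b(r)$,
\begin{equation}
{\cal R}(bP)=\Delta(2b'P'+b''P)\ ,\qquad
{\cal R}\left(\Delta P'-{1\over2}\Delta'P\right)=-W'P\ .
\end{equation}
The choice $b=(i\lambda r+\omega r^2)/2$ removes $P'$ from Eq.~(\ref{r1}).
The remaining cubic polynomial satisfies
\begin{equation}
(\lambda-2i\omega r)K-3\omega\Delta+{i\over2}W'
=\lambda[\omega r^2-i(r-M)]+n_0\ ,
\end{equation}
where $n_0=(\lambda-1)(\alpha^2\omega+\alpha m)-\alpha^2\omega$. Therefore
\begin{equation}
i\,{\cal C}\Delta{\cal D}_0P_-=\left\{\lambda[\omega r^2-i(r-M)]+n_0\right\}P
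+{\cal R}\left[bP+{i\over2}\left(\Delta P'-{1\over2}\Delta'P\right)\right].
\label{r2}
\end{equation}

The angular problem is the radial one with $M=0$ and $r=-iy$. Under this
substitution $\Delta\to x^2$, ${\cal D}_0\to-ix^{-1}{\cal L}_0^\dagger$,
${\cal D}_0^\dagger\to-ix^{-1}{\cal L}_0$, $P_\pm\to\pm xS_\pm$ and
${\cal R}\to-x{\cal A}x^{-1}$. Equation~(\ref{r2}) becomes
\begin{equation}
{\cal C}\,x{\cal L}_1^\dagger S_-=[\lambda(\omega y^2+y)-n_0]S_+
+{\cal A}\left[b(-iy)\,S_++{1\over2}x\,\partial_\theta S_+\right],
\label{r3}
\end{equation}
which also holds trivially at $\alpha=0$. The constant $n_0$ cancels
between Eqs.~(\ref{r2}) and (\ref{r3}), and we are left with
\begin{equation}
i\omega\left({\cal D}_0\tilde\Phi_2-ix{\cal L}_1^\dagger\tilde\phi_0\right)
\sim\eta\,{\lambda\over{\cal C}}\,{\cal U}_1\phi_0\ .
\label{t4}
\end{equation}
Equations~(\ref{a5}), (\ref{t1}), (\ref{t3}) and (\ref{t4}) show that a
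redefined variable $\psi_1=\phi_0+O(q^2)$ obeys
\begin{equation}
{\cal O}_1\psi_1\simeq q^2\left({20\over3}-4a^2
+4a^2\eta\,{\lambda\over{\cal C}}\right){\cal U}_1\psi_1\ .
\end{equation}
This completes the derivation of Eqs.~(\ref{master}) and (\ref{cs}).

\section{Quasinormal frequencies}
\label{qnm}

\subsection{Frequency shifts}

Put $\epsilon=c_sQ^2/M^2$ and $\psi_s=R(r)S(\theta)$. The master equation
separates into
\begin{eqnarray}
\left[{\cal D}_0\Delta{\cal D}_s^\dagger-2i(2s-1)\omega r
-\epsilon\,\omega\left(\omega r^2-is(r-M)\right)\right]R&=&\Lambda R\ ,
\nonumber\\
\left[{\cal L}_{1-s}^\dagger{\cal L}_s+2(2s-1)\omega y
-\epsilon\,\omega\left(\omega y^2+sy\right)\right]S&=&-\Lambda S\ .
\label{odes}
\end{eqnarray}

A quasinormal mode is regular on the axis and on the future horizon. At
infinity it is, at each order in $q$, $e^{-i\omega r}$ times an asymptotic
series in powers of $r$ and $\ln r$. The maps of Section~\ref{waves} are
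differential operators that are regular on the axis and the future horizon
and grow at most like a power of $r$. They therefore preserve these
conditions.

Consider a simple Kerr frequency $M\omega=\Omega_s(\alpha/M)$ that is not
shared, at the same $m$, by a field of another spin. The perturbed mode
then lies in a single family, and its frequency is fixed by
Eq.~(\ref{odes}):
\begin{equation}
M\omega=\Omega_s(\alpha/M)+\epsilon D_s+\ldots\ ,
\end{equation}
where $D_s$ does not depend on $a$. By Eq.~(\ref{phys}),
$M_{\rm ph}\omega_{\rm ph}\simeq M\omega$ and $\alpha/M\simeq(1+2q^2)j$,
with $j=\alpha/M_{\rm ph}$ the physical spin.

Let $\beta_s(j)$ be the coefficient of $Q^2/M^2$ in the Dudley-Finley
frequency $M_{\rm ph}\omega_{\rm ph}$ at fixed $j$. That equation has
$c_s=1$, so $\beta_s=D_s+j\Omega_s'/2$. Eliminating $D_s$ gives
\begin{equation}
M_{\rm ph}\,\omega_{\rm ph}=\Omega_s(j)+{Q^2\over M^2}
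\left[c_s\,\beta_s(j)+{1-c_s\over2}\,j\,\Omega_s'(j)\right]+O(Q^4)\ .
\label{freq}
\end{equation}
Odd powers are absent because $F\to-F$ is a symmetry. In $c_1$ the ratio
$\lambda/{\cal C}$ is evaluated on the Kerr mode.

The Dudley-Finley equation is not itself exact at order $Q^2$ \cite{mark}.
Equation~(\ref{freq}) shows that it nevertheless contains all the
information needed at this order, for every coupling. In particular, the
two electromagnetic parities are split by
\begin{equation}
M_{\rm ph}(\omega_{\eta=+1}-\omega_{\eta=-1})
=2a^2\,{Q^2\over M^2}\,
{\lambda\over\sqrt{\lambda^2-4\alpha\omega(\alpha\omega+m)}}
\left(\beta_1-{j\over2}\,\Omega_1'\right)+O(Q^4)\ .
\label{split}
\end{equation}

\subsection{The static limit}

At $j=0$ the shifts are the Dudley-Finley ones multiplied by
\begin{equation}
1+2a^2\ \ ({\rm dilaton}),\qquad
{5\over3}\ \ ({\rm axial\ Maxwell}),\qquad
{5\over3}-2a^2\ \ ({\rm polar\ Maxwell}),\qquad
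{1\over3}\ \ ({\rm gravity}),
\end{equation}
for every multipole and overtone. This accounts for the finding of
Ref.~\cite{bp} that the coupling affects the polar electromagnetic modes
strongly and the gravitational modes very little.

Two of the potentials in Ref.~\cite{bp} provide an independent check. Let
$F_0=1-2M/r$, and let primes here denote tortoise derivatives. In
$\psi''+(\omega^2-U)\psi=0$, the infinitesimal substitution
$\delta\psi=b\psi'-b'\psi/2$ changes $U$ by
$bU'+2b'(U-\omega^2)-b'''/2$. One unit of $c_s$ corresponds to the term
$Q^2\omega^2F_0/M^2$.

In the areal radius, their monopole potential exceeds that of a test
scalar on the Reissner-Nordstr\"om metric by $2a^2Q^2F_0/r^4$. Taking
$b\propto r$ turns this into $2a^2$ units, in agreement with $c_0$. Their
axial electromagnetic potential exceeds that of a test Maxwell field by
\begin{equation}
{2Q^2F_0\over3M}\left[{\ell(\ell+1)-2\over r^3}+{6M\over r^4}\right]
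+{a^2Q^2F_0\over M}\left[{1\over r^3}-{3M\over r^4}\right].
\end{equation}
A constant $b$ removes the second term. A $b$ linear in $r$ turns the
first into $2/3$ of a unit, in agreement with $c_1=5/3$.

\section{Wave detection}
\label{det}

The estimate of the radiated flux in Ref.~\cite{chlc2} involves a matching
radius outside which the source is switched off. With the exact solution
(\ref{exact}) no such parameter is needed.

Let $\omega$ be real and let $r_*$ be the tortoise coordinate. Send in a
dilaton wave that is regular on the future horizon and behaves at infinity
as
\begin{equation}
\chi\to r^{-1}\left(e^{i\omega r_*}+{\sf R}_{0\ell}\,e^{-i\omega r_*}\right)
S_{0\ell}(\theta)\ .
\end{equation}
All spheroidal functions are normalized by $\int S^2\sin\theta\,d\theta=1$.
For the Maxwell modes (\ref{modes}) that are regular on the future
horizon, define the reflection amplitudes by
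$P_+\to r\,e^{i\omega r_*}$ and
$P_-\to-{\sf R}_{1\ell'}\,r\,e^{-i\omega r_*}$. Finally, expand
\begin{equation}
{\cal L}_0^\dagger S_{0\ell}=\sum_{\ell'}b_{\ell'\ell}\,S_{+\ell'}\ ,\qquad
{\cal L}_0S_{0\ell}=\sum_{\ell'}\tilde b_{\ell'\ell}\,S_{-\ell'}\ .
\end{equation}
Equatorial reflection shows that $\tilde b_{\ell'\ell}=\pm b_{\ell'\ell}$.

At infinity Eq.~(\ref{exact}) gives
\begin{equation}
\phi_0\to-\sqrt2\,i\omega aq\,{e^{i\omega r_*}\over r}\,
{\cal L}_0^\dagger S_{0\ell}\ ,\qquad
\Phi_2\to-\sqrt2\,i\omega aq\,{\sf R}_{0\ell}\,r\,e^{-i\omega r_*}\,
{\cal L}_0S_{0\ell}\ .
\end{equation}
The first expression is an incoming Maxwell wave. We cancel it by adding
free Maxwell modes that are regular on the horizon. The physical solution
then has
\begin{equation}
\phi_2\to-{i\omega aq\over\sqrt2}\,{e^{-i\omega r_*}\over r}
\sum_{\ell'}\left({\sf R}_{0\ell}\,\tilde b_{\ell'\ell}
+{\sf R}_{1\ell'}\,b_{\ell'\ell}\right)S_{-\ell'}\ .
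\end{equation}
The same formula holds for $\tilde\phi_2$ with $b\leftrightarrow\tilde b$
and $S_-\to S_+$.

In a common normalization, the outgoing electromagnetic flux per unit
solid angle is $r^2(|\phi_2|^2+|\tilde\phi_2|^2)/4\pi$ and the incident
dilaton flux is $\omega^2S_{0\ell}^2/16\pi$. The fraction of the incident
energy that reaches infinity as light is therefore
\begin{equation}
{\cal P}=a^2\,{Q^2\over M^2}\sum_{\ell'}
\left|{\sf R}_{0\ell}\,\tilde b_{\ell'\ell}
+{\sf R}_{1\ell'}\,b_{\ell'\ell}\right|^2+O(Q^4)\ .
\label{prob}
\end{equation}
This holds at every nonzero frequency and every subextremal spin, and it
involves only Kerr data. For $\alpha=0$ and $\ell\geq1$ it reduces to
${\cal P}=a^2(Q/M)^2\,\ell(\ell+1)\,|{\sf R}_{0\ell}-{\sf R}_{1\ell}|^2$.

\section{Conclusions}
\label{close}

Through second order in the charge, the coupling among the three kinds of
wave can be undone by explicit differential operators. The induced fields
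are given by Eqs.~(\ref{coul}), (\ref{hchi}), (\ref{chiA}), (\ref{chih})
and (\ref{Achi}). The propagation of each family is governed by the
separable equation (\ref{master}), from which the frequencies
(\ref{freq}) follow. The splitting (\ref{split}) and the conversion
probability (\ref{prob}) are both proportional to $a^2Q^2$, so each is a
direct signature of the dilaton coupling.

Three limitations should be noted. We have not studied the convergence of
the expansion in $Q$ or its uniformity near extremality. We have excluded
$\omega=0$ and, for Maxwell waves, ${\cal C}=0$. For $s=1,2$ the master
equation governs the radiative scalars, as Teukolsky's equation does, and
we have not reconstructed the order $Q^2$ correction to the leading
potential or metric from them.

The next correction to the spectrum is of order $Q^4$. There the stress
tensor of the background dilaton moves the metric away from the
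Kerr-Newman family, and our argument does not extend to that order.

\appendix
\section{The induced metric perturbations}

Let $A$ be any one-form, with $f=dA$, $E=i_\xi f$ and $J={\cal M}A$.
Products such as $\xi J$ and $\nabla E$ are understood to be symmetrized.
Direct substitution in the linearized Ricci tensor gives
\begin{equation}
\delta R[\xi A]={1\over2}\nabla E-{1\over2}T[H,f]-{1\over8}g\,H\cdot f
-{1\over2}\xi J\ .
\label{A1}
\end{equation}

For trace-free $h$ one has
$\delta R[h]={1\over2}\Delta_Lh+\nabla(\nabla\cdot h)$, where $\Delta_L$
is the Lichnerowicz operator. In vacuum its curvature term acts on the two
chiralities separately, so
\begin{equation}
\Delta_LT[k,f]=T[\Delta_Lk,f]+T[k,\Delta_Lf]
-2T[\nabla^\sigma k,\nabla_\sigma f]\ .
\end{equation}
Here $\Delta_Lk=-3H$ and $\Delta_Lf=-dJ$. Equation~(\ref{cky}) gives
\begin{eqnarray}
T[\nabla^\sigma k,\nabla_\sigma f]&=&-\nabla E-{1\over2}T[H,f]
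-{1\over8}g\,H\cdot f+\xi J-{1\over2}g\,\xi\cdot J\ ,\nonumber\\
\nabla^\mu T[k,f]_{\mu\nu}&=&-{3\over2}E_\nu+{1\over2}k_{\nu\sigma}J^\sigma\ .
\end{eqnarray}
Combining these with Eq.~(\ref{A1}),
\begin{equation}
\delta R[{\cal K}A]=-{3\over2}T[H,f]
+{1\over2}k_{(\mu}{}^\sigma\nabla_{|\sigma|}J_{\nu)}-2\xi J
+g\left(\xi\cdot J+{1\over8}k\cdot dJ\right).
\label{A2}
\end{equation}
For $J=0$ this is the identity used in Eq.~(\ref{Achi}).

Now take $A={\cal S}\chi$ with $\nabla^2\chi=0$, so that
$J_\nu=\chi^\mu H_{\mu\nu}$ and $\xi\cdot J={\sf n}$. Define
\begin{eqnarray}
&&{\sf W}=H_{(\mu}{}^\sigma k_{\nu)}{}^\tau\chi_{\sigma\tau}\ ,\qquad
{\sf B}=B^\sigma{}_{(\mu}\chi_{\nu)\sigma}\ ,\qquad
{\sf U}=u_{(\mu}\chi_{\nu)}\ ,\nonumber\\
&&{\sf C}=\chi^\sigma(\nabla_{(\mu}B_{\nu)\sigma}-\nabla_\sigma B_{\mu\nu})\ ,
\qquad {\sf T}=\chi\,T[H,H]\ .
\end{eqnarray}
From $dH=0$ and Eq.~(\ref{cky}),
\begin{equation}
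k_\nu{}^\tau\nabla_\tau H_{\mu\sigma}=\nabla_\mu B_{\sigma\nu}
-\nabla_\sigma B_{\mu\nu}+2H_{\mu\sigma}\xi_\nu
+g_{\mu\nu}u_\sigma-g_{\sigma\nu}u_\mu\ .
\end{equation}
Hence
\begin{equation}
k_{(\mu}{}^\sigma\nabla_{|\sigma|}J_{\nu)}
=-{\sf W}-{\sf C}+2\xi J+{\sf U}-g\,{\sf n}\ ,\qquad
k\cdot dJ=-2{\sf p}-4{\sf n}\ .
\end{equation}
Equations~(\ref{dX}) and (\ref{A1}), with
$\delta R[vg]=-\nabla\nabla v-g\nabla^2v/2$ for any scalar $v$, give
$\delta R[B]=T[H,H]-\nabla\nabla u-gH^2/4$. Using also Eqs.~(\ref{dS}) and
(\ref{A2}),
\begin{eqnarray}
T[H,d{\cal S}\chi]&=&{\sf W}-{\sf B}+2\xi J+2{\sf U}+{\sf T}
-g\left({\sf n}-{{\sf p}\over2}\right),\nonumber\\
\delta R[{\cal K}{\cal S}\chi]&=&-2{\sf W}-{1\over2}{\sf C}+{3\over2}{\sf B}
-4\xi J-{5\over2}{\sf U}-{3\over2}{\sf T}
+g\left({3\over2}{\sf n}-{\sf p}\right),\nonumber\\
\delta R[\chi B]&=&{\sf B}+{\sf C}-3{\sf U}+{\sf T}-u\nabla\nabla\chi
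-\chi\nabla\nabla u-{1\over4}g\,\chi H^2\ ,\nonumber\\
\delta R[u\chi g]&=&-2{\sf U}-u\nabla\nabla\chi-\chi\nabla\nabla u
-g\left({\sf n}+{1\over4}\chi H^2\right).
\end{eqnarray}
Adding these,
\begin{equation}
\delta R[u\chi g-\chi B-2{\cal K}{\cal S}\chi]
=4T[H,d{\cal S}\chi]-2{\sf U}-2{\sf T}\ .
\end{equation}
After multiplication by $aq^2$ this is Eq.~(\ref{E}) for the fields
(\ref{chiA}) and (\ref{chih}).

\end{document}
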